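# A short proof of enhanced dissipation for the Taylor–Couette flow outside a disk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Zhang and Zhang proved that the linearized vorticity near the two-dimensional Taylor–Couette flow outside a disk decays with the weight $(1+\nu^{1/3}|kB|^{2/3}t/r^2)^q$. We prove their theorem, with explicit constants, by a single energy estimate. The energy is the $L^2$ energy corrected by the correlation between the solution and a slightly dilated copy of itself. We also prove their companion theorem, on the failure of exponentially weighted estimates, by an explicit example.

## 1. Introduction

Write $\langle f,g\rangle=\int_1^\infty f\bar g\,dr$ and $\|\cdot\|$ for the inner product and norm of $L^2=L^2(1,\infty)$. A prime on a function of $r$ denotes $\partial_r$. Let $\nu>0$, $B\in\mathbb R$ and $k\in\mathbb Z\setminus\{0\}$.

Linearize the vorticity equation at the flow $(Ar+B/r)e_\theta$ in $\{r>1\}$, with zero vorticity perturbation on the boundary. After multiplication by $r^{1/2}e^{ikAt}$, the $k$-th angular mode solves

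$$
\partial_tw+\mathcal Tw=0,\qquad w|_{r=1}=0,\qquad w|_{t=0}=w_0,\qquad
\mathcal T=-\nu\partial_r^2+\frac{\nu(k^2-\frac14)+ikB}{r^2}. \tag{1}
$$

The operator $\mathcal T$, with domain $D=H^2\cap H^1_0$, is a bounded perturbation of the Dirichlet operator $-\nu\partial_r^2$. Hence $w(t)=e^{-t\mathcal T}w_0$ is given by a strongly continuous semigroup on $L^2$. If $w_0\in D$, then $w\in C^1([0,\infty);L^2)\cap C([0,\infty);D)$ [9]. This is the only fact about (1) that we quote.

Put
$$
\kappa=\nu^{1/3}|kB|^{2/3},\qquad \Lambda(t,r)=1+\kappa t/r^2 .
$$

**Theorem 1.** *Let $q\ge0$ and $\nu\le 10^{-9}(1+q)^{-3}|kB|$. For every $w_0\in L^2$, the solution of (1) satisfies*
$$
\sup_{t\ge0}\|\Lambda^qw(t)\|+\kappa^{1/2}\Big(\int_0^\infty\|\Lambda^qw(t)/r\|^2\,dt\Big)^{1/2}\le 7\,[500(1+q)]^q\,\|w_0\| .
$$

This is the main theorem of Li, Zhang and Zhang [7, Theorem 1.1] at full strength. There it is stated for $q\in\mathbb N$ and $\nu/|kB|\le c(1+q)^{-3}$, with an unspecified small universal constant $c$ and an unspecified constant $C(q)$ on the right.

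### Previous work

On a bounded annulus, An, He and Li [1] obtained exponential decay from resolvent estimates. Outside a disk the shear degenerates at infinity. The resolvent estimate then involves two different weighted spaces, so Wei's Gearhart–Prüss theorem [11] does not yield decay.

The only proof of Theorem 1 that I know is that of [7]. It has five stages:

1. A weighted resolvent estimate is proved in three ranges of the spectral parameter.
2. A Fourier transform in time gives an estimate for the forced equation.
3. The solution is split as $e^{-ikBt/r^2}w^{(1)}+w^{(2)}$, where $w^{(1)}$ solves an auxiliary damped heat equation.
4. Two estimates for $w^{(1)}$ are proved, the first by a dyadic partition of unity.
5. The weight $\Lambda^q$ is obtained by induction on $q$.

The sequel [8] quotes the theorem and develops resolvent estimates with time-dependent weights for the nonlinear problem.

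The closest energy method is that of S. He [6]. It gives position-dependent decay rates for shear flows with nondegenerate critical points on domains without boundary. It uses a four-term functional with time-dependent coefficients, second-derivative estimates and a spectral inequality. It does not cover (1).

### What is new

The contribution of this paper is the proof. With $h=(\nu/|kB|)^{1/3}$ and $kB>0$, we show that

$$
11\|u\|^2-2\operatorname{Im}\int_1^\infty \min\Big\{1,\frac{r-1}h\Big\}\,u\big((1+h)r\big)\,\overline{u(r)}\,dr \tag{2}
$$

decreases in time when $u$ is the suitably weighted solution. This replaces all five stages above.

The choice of (2) has a simple motivation. A dilation changes $r^{-2}$ only by a constant factor. So the transport term turns the phase of $u((1+h)r)\overline{u(r)}$ at a rate close to $2\kappa/r^2$, which is the order of the local decay rate we want. Since (2) contains no derivatives, it is equivalent to $\|u\|^2$, and the equation never has to be differentiated.

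The general ideas behind this are known. Adding a cross term to the energy is the method of hypocoercivity [10], applied to shear flows in [2]. Corrections that are bounded on $L^2$ appear in kinetic theory [5] and, as Fourier multipliers, for the Couette flow [3]. Conjugation by a slowly varying weight is Davies' method [4], and weights with small logarithmic derivatives are also used in [8]. The new ingredient is the use of one finite dilation as the cross term.

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 is independent of them and gives a short proof of [7, Theorem 1.2].

## 2. The multiplier

Use $\nu t$ as the time variable, and replace $w$ by $\bar w$ if $kB<0$. This does not change $h$, $\kappa t$ or $\kappa\,dt$. So we may assume
$$
\nu=1,\qquad kB=h^{-3},\qquad \kappa=h^{-2},\qquad 0<h\le1 .
$$
Let $m=k^2-\frac14\ge0$. For $u,v\in H^1_0$ set
$$
Q(u,v)=\langle u',v'\rangle+(m+ih^{-3})\langle u/r,v/r\rangle,\qquad
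N(u)^2=\|u'\|^2+h^{-2}\|u/r\|^2 .
$$
Then $\langle\mathcal Tu,v\rangle=Q(u,v)$ whenever $u\in D$.

**Lemma.** *There is a self-adjoint operator $M$ on $L^2$, with $9\le M\le13$, which maps $H^1_0$ into itself and satisfies*
$$
N(Mu)\le17N(u),\qquad \operatorname{Re}Q(u,Mu)\ge\tfrac38N(u)^2\qquad\text{for all }u\in H^1_0 .
$$

*Proof.* Let $\sigma=1+h\le 2$ and $\chi(r)=\min\{1,(r-1)/h\}$. Define
$$
Su(r)=\chi(r)u(\sigma r),\qquad K=i(S-S^*),\qquad M=11+K .
$$
Thus $\langle Mu,u\rangle$ is the functional (2). Since $K$ is self-adjoint and $\|S\|\le1$, we have $9\le M\le13$.

The adjoint of $S$ is given by $S^*u(r)=\sigma^{-1}(\chi u)(r/\sigma)$ for $r\ge\sigma$, and $S^*u(r)=0$ for $r<\sigma$. Both $S$ and $S^*$ preserve $H^1_0$, because $\chi$ is bounded and Lipschitz with $\chi(1)=0$.

*Bounds.* Let $u\in H^1_0$. The functions $\chi'$ and $1-\chi$ vanish outside the interval $I=[1,\sigma]$, which has length $h$. From $|u(r)|^2\le(r-1)\|u'\|^2$ and $\sigma^2-1\le3h$ we get
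$$
\|u\|_{L^2(I)}\le h\|u'\|,\qquad \|u(\sigma\,\cdot)\|_{L^2(I)}\le\sqrt3\,h\|u'\| . \tag{3}
$$
Since $|\chi'|\le1/h$, the product rule and a change of variables give
$$
\begin{aligned}
\|(Su)'\|&\le(\sqrt3+\sqrt\sigma)\|u'\|, &\qquad \|Su/r\|&\le\sqrt\sigma\,\|u/r\|,\\
\|(S^*u)'\|&\le\|(\chi u)'\|\le2\|u'\|, & \|S^*u/r\|&\le\|u/r\| .
\end{aligned}
$$
Therefore
$$
\|(Ku)'\|\le6\|u'\|,\qquad \|Ku/r\|\le3\|u/r\|, \tag{4}
$$
and so $N(Mu)\le17N(u)$. We also have
$$
\frac{Su(r)-u(r)}r=\chi(r)\int_1^\sigma u'(sr)\,ds-(1-\chi(r))\frac{u(r)}r .
$$
By Minkowski's inequality and (3), each term on the right has norm at most $h\|u'\|$. Hence
$$
\|(Su-u)/r\|\le2h\|u'\| . \tag{5}
$$

*Positivity.* Because $S(u/r^2)=\sigma^{-2}(Su)/r^2$,
$$
\operatorname{Re}\langle iu/r^2,Ku\rangle
=\operatorname{Re}\big[\langle u/r^2,Su\rangle-\langle S(u/r^2),u\rangle\big]
=(1-\sigma^{-2})\operatorname{Re}\langle u/r,Su/r\rangle .
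$$
The inequality $2\operatorname{Re}\langle f,g\rangle\ge\|f\|^2-\|f-g\|^2$ and (5) give
$$
\operatorname{Re}\langle u/r,Su/r\rangle\ge\tfrac12\|u/r\|^2-2h^2\|u'\|^2 .
$$
The factor $1-\sigma^{-2}=h(\sigma^{-1}+\sigma^{-2})$ lies between $\frac34h$ and $2h$. Thus
$$
h^{-3}\operatorname{Re}\langle iu/r^2,Ku\rangle\ge\tfrac38h^{-2}\|u/r\|^2-4\|u'\|^2 .
$$
By (4), the remaining part of $Q(u,Ku)$ has modulus at most $6\|u'\|^2+3m\|u/r\|^2$. Adding $11\operatorname{Re}Q(u,u)=11\|u'\|^2+11m\|u/r\|^2$, we obtain
$$
\operatorname{Re}Q(u,Mu)\ge\|u'\|^2+\big(8m+\tfrac38h^{-2}\big)\|u/r\|^2\ge\tfrac38N(u)^2 .\qquad\blacksquare
$$

## 3. Proof of Theorem 1

It suffices to prove the estimate on each finite interval $[0,T]$. There $\Lambda$ is bounded, so by density we may assume $w_0\in D$. Set
$$
\varepsilon=\frac1{500},\qquad \theta=\frac{\varepsilon}{1+q},\qquad
\psi=q\log\Big(1+\frac{\theta t}{h^2r^2}\Big),\qquad u=e^\psi w .
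$$
Then $u\in C^1([0,T];L^2)\cap C([0,T];H^1_0)$ and $u(0)=w_0$.

The hypothesis of the theorem says that $h\le10^{-3}(1+q)^{-1}$. In particular $2qh\le\varepsilon$, and so
$$
0\le\partial_t\psi\le\frac{q\theta}{h^2r^2}\le\frac{\varepsilon}{h^2r^2},\qquad
|\psi'|\le\frac{2q}r\le\frac{\varepsilon}{hr}. \tag{6}
$$

Test (1) against $e^\psi v$, where $v\in H^1_0$. Since $\langle w',(e^\psi v)'\rangle=\langle u'-\psi'u,\,v'+\psi'v\rangle$, we get
$$
\langle\partial_tu,v\rangle+Q(u,v)=\big\langle(\partial_t\psi+\psi'^2)u,v\big\rangle+\big[\langle\psi'u,v'\rangle-\langle u',\psi'v\rangle\big].
$$
By (6) and the Cauchy–Schwarz inequality, the first term on the right has modulus at most $2\varepsilon N(u)N(v)$. The bracket has modulus at most $\varepsilon N(u)N(v)$.

Now choose $v=Mu$ and take real parts. The Lemma gives
$$
\frac12\frac d{dt}\langle Mu,u\rangle+\frac38N(u)^2\le51\varepsilon N(u)^2\le\frac18N(u)^2 .
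$$
Integrating and using $9\le M\le13$, we find
$$
9\|u(t)\|^2+\frac12\int_0^tN(u)^2\,ds\le13\|w_0\|^2\qquad(0\le t\le T).
$$
Finally, $N(u)^2\ge\kappa\|u/r\|^2$, and $\Lambda^q|w|\le\theta^{-q}|u|$ because $\theta\le1$. Since $\sqrt{13/9}+\sqrt{26}<7$, the theorem follows. $\blacksquare$

**Remark.** The Lemma also gives the weighted resolvent bound with which [7] begins, with no case distinction. For real $\lambda$ we have $\operatorname{Re}\langle i\lambda u,Mu\rangle=0$. So for $u\in D$,
$$
\tfrac38N(u)^2\le\operatorname{Re}\langle(\mathcal T-i\lambda)u,Mu\rangle\le17h\,\|r(\mathcal T-i\lambda)u\|\,N(u).
$$
In the original variables, this gives $\kappa\|u/r\|\le46\,\|r(\mathcal T-i\lambda)u\|$ whenever $\nu\le|kB|$.

## 4. Failure of exponential weights for the forced equation

We return to arbitrary $\nu>0$ and $B\in\mathbb R$. Let $\|\cdot\|_*$ be the norm of $L^2((0,\infty)\times(1,\infty))$. The next statement contains [7, Theorem 1.2]. Compact support makes all the norms in it finite, and it gives $w_n=0$ at $t=0$ and for large $r$.

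**Theorem 2.** *Let $a_1,a_2$ be positive continuous functions on $[1,\infty)$, and let $\phi:[1,\infty)\to\mathbb R$ be strictly decreasing. There are nonzero $w_n\in C_c^\infty((0,\infty)\times[1,\infty))$ with $w_n|_{r=1}=0$ such that $f_n=(\partial_t+\mathcal T)w_n$ satisfies*
$$
\lim_{n\to\infty}\frac{\|e^{t\phi}a_2f_n\|_*}{\|e^{t\phi}a_1w_n\|_*}=0 .
$$

As in [7], we translate one function in time. In [7] the forcing is made to vanish near $r=1$, which requires an auxiliary boundary value problem, higher regularity estimates and an extension theorem. We observe that the forcing need only vanish to higher order than the solution at $r=1$.

*Proof.* Let $x=r-1$ and $b=\nu(k^2-\frac14)+ikB$. Fix a nonzero $g\in C_c^\infty(0,1)$. Fix also a smooth $\zeta(r)$ that equals $1$ near $r=1$ and $0$ for $r\ge2$. Put
$$
G=\frac{\dot g+bg}{6\nu},\qquad U(t,r)=\zeta(r)\big(g(t)x+G(t)x^3\big),\qquad F=(\partial_t+\mathcal T)U .
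$$
Near $r=1$ we have, uniformly in $t$,
$$
U=gx+O(x^3),\qquad F=bgx(r^{-2}-1)+(\dot G+bGr^{-2})x^3=O(x^2).
$$
Let $w_n(t,r)=U(t-n,r)$, so that $f_n(t,r)=F(t-n,r)$. The square of the ratio in the theorem is
$$
\rho_n=\frac{\int_1^2e^{2n\phi}R\,dr}{\int_1^2e^{2n\phi}P\,dr},\qquad
P=a_1^2\int_0^1e^{2t\phi}|U|^2dt,\qquad R=a_2^2\int_0^1e^{2t\phi}|F|^2dt .
$$
The functions $\phi$, $a_1$, $1/a_1$ and $a_2$ are bounded on $[1,2]$. Hence $P$ and $R$ are bounded, and near $r=1$ we have $P\ge cx^2$ and $R\le Cx^4$ for some $c,C>0$.

Given $\eta>0$, choose $\delta\in(0,\frac12)$ such that $P>0$ and $R\le\eta P$ on $(1,1+2\delta)$. Splitting the numerator at $1+2\delta$ gives
$$
\rho_n\le\eta+e^{2n[\phi(1+2\delta)-\phi(1+\delta)]}\,\frac{\int_1^2R\,dr}{\int_1^{1+\delta}P\,dr}.
$$
The last term tends to $0$ because $\phi$ is strictly decreasing. Since $\eta$ is arbitrary, $\rho_n\to0$. $\blacksquare$

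The remaining theorem of [7], Theorem 1.3, is a separate statement about abstract evolution equations. Its proof there is already short, and we do not revisit it.
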